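\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\DeclareMathOperator{\divi}{div}
\newcommand{\F}{\mathbb F}
\newcommand{\Ree}{\mathcal R}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Tits Endomorphisms and the Uniqueness of the Ree Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hermitian curves and the Suzuki curves are known to be determined by their genus and
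their number of rational points. We prove that the same is true of the third family of
Deligne--Lusztig curves, the Ree curves. We obtain from the zeta function alone an identity
of the kind that a polarity imposes on a bilinear form, and we read off the equations of
the Ree curve from this identity. We also show that a curve over $\F_q$ whose Frobenius
eigenvalues all occur among those of the Ree curve is either the Ree curve or has at most
$(\frac12+o(1))q^3$ rational points.

\bigskip\noindent
{\sc R\'esum\'e.}
On sait que les courbes hermitiennes et les courbes de Suzuki sont d\'etermin\'ees par leur
genre et leur nombre de points rationnels. Nous d\'emontrons le m\^eme r\'esultat pour les
courbes de Ree. La fonction z\^eta fournit une identit\'e du type de celles qu'une
polarit\'e impose \`a une forme bilin\'eaire, et nous en d\'eduisons les \'equations de la
courbe. Nous montrons aussi que toute autre courbe sur $\F_q$ dont les valeurs propres de
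Frobenius figurent parmi celles de la courbe de Ree a au plus $(\frac12+o(1))q^3$ points
rationnels.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Among the varieties that Deligne and Lusztig attached in \cite{DL} to the finite groups of
Lie type, there are three families of curves of positive genus. They belong to the groups of
type ${}^2\!A_2$, ${}^2\!B_2$ and ${}^2G_2$ and are known as the Hermitian, the Suzuki and
the Ree curves. Each of them has the largest number of rational points that a curve of its
genus over its field of definition can have; see \cite{Serre} and \cite[Chapter~12]{HKT}.

The Ree curve is defined over $\F_q$, where $q=3q_0^2$ and $q_0$ is a power of~$3$. Its
equations, which we recall in \ref{ree}, were found by Pedersen in \cite{Ped}. It has
$q^3+1$ rational points and genus
$$\tfrac32q_0(q-1)(q+q_0+1).$$
Lauter described it in \cite{Lauter} by means of ray class fields, and its projective
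embeddings are studied in \cite{ED} and \cite{Kane}.

R\"uck and Stichtenoth showed in \cite{RS} that the Hermitian curve is the only curve with
its genus and its number of rational points. Fuhrmann and Torres proved the corresponding
theorem for the Suzuki curve in \cite{FT2}. For the Ree curve, the closest result is that of
Hansen and Pedersen \cite{HP}, who proved uniqueness under the additional assumption that the
automorphism group is the Ree group. To the best of our knowledge, it has remained open since
then whether this assumption can be dropped. We show in \ref{main1} that it can, for every $q$.

The Ree group is the centralizer of a polarity of a generalized hexagon \cite{Tits}. If no
automorphisms are given, there is neither a hexagon nor a polarity to work with. To get around
this, we use an identity resembling one in the work of De Medts, Segev and Weiss \cite{DSW} on Moufang
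quadrangles of type $F_4$. In \cite[\S\S6--7]{DSW}, a polarity is traded for identities twisted
by a Tits endomorphism $\theta$. One of these,
\begin{equation}\label{dsw}
\hat f(\varphi(u),\varphi(v))=f(u,v)^\theta,
\end{equation}
says that the bilinear form on one side of the quadrangle is the $\theta$-th power of the form
on the other side. In \cite[\S9]{DSW}, the coordinates are then recovered from the twisted
identities alone.

Our argument has a similar shape, with $\theta=3q_0$. Let $X$ be a curve with the invariants of the Ree
curve and let $\Phi$ be its Frobenius morphism. In \S\ref{sec5}, we use the zeta function of
$X$ to construct a function $\kappa$ on $X\times X$ which plays the part of the bilinear form.
In \S\ref{sec6}, we show that
\begin{equation}\label{intro}
\det\begin{pmatrix}\kappa(P,Q)&\kappa(P,\Phi Q)\\
\kappa(\Phi P,Q)&\kappa(\Phi P,\Phi Q)\end{pmatrix}
=c\,t(P)\,t(Q)\,\kappa(P,Q)^\theta
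\end{equation}
for a constant $c$ and a function $t$ on $X$. This is our counterpart of \eqref{dsw}; see
\ref{gram}. In \S\ref{sec7}, we expand \eqref{intro} at a rational point and obtain Pedersen's
equations by comparing coefficients. No result of \cite{DSW} is needed in the proofs.

Several ingredients are not new. The computation in \ref{explicit} is Serre's method of
explicit formulas \cite{Serre}, by which the Ree curve is known to be optimal. The linear
equivalence behind $\kappa$ is the starting point of \cite{RS} and \cite{FT2} in the other two
cases. The function $\kappa$ is an analog of the Hermitian form that Korchm\'aros and Torres
attach to a maximal curve in \cite{KT}. The graphs of the powers of $\Phi$ have been used to
bound the number of rational points since Weil; see \cite{HaP}.

We say that a curve is {\it of Ree type} if all its Frobenius eigenvalues occur among those of
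the Ree curve. In \ref{main2}, we show that the Ree curve is isolated in this class: any other
member has at most $(\frac12+o(1))q^3$ rational points. The constant $\frac12$ is best possible
(by \ref{half}). This is parallel to the genus gap for maximal curves proved in \cite{FT1}.
The additional argument that it requires, given in \S\ref{sec8}, is modeled on \cite{SV}
and \cite{HV}.

\begin{convention}\label{conv}
A {\it curve} over a finite field $k$ is smooth, projective and geometrically irreducible.
A {\it point} is a point over an algebraic closure $\bar k$, and a {\it rational point} is a
point over $k$. Isomorphisms and isogenies are defined over $k$.
\end{convention}

\section{Frobenius Endomorphisms and the Ree Curve}\label{sec2}

We begin with the notation and the standard facts that are needed to formulate the results
in \S\ref{sec3}.

\begin{notation}\label{numbers}
Let $s\ge0$ be an integer, let $q_0=3^s$, let $q=3q_0^2$, let $\theta=3q_0$ and let $k=\F_q$.
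Thus
\begin{equation}\label{tits}
\theta^2=3q\quad\text{and}\quad\theta q_0=q.
\end{equation}
The first of these equations implies that $a\mapsto a^\theta$ is a {\it Tits endomorphism}
of $k$, that is, an endomorphism whose square is $a\mapsto a^3$. We set
\begin{align*}
m&=(q+1)(q+\theta+1)=q^2+\theta q+2q+\theta+1,\\
n&=q^3+1,\\
g_0&=\tfrac12(q-1)(\theta q+q+\theta)=\tfrac32q_0(q-1)(q+q_0+1).
\end{align*}
By \eqref{tits}, we have
\begin{equation}\label{mn}
n=(q+1-\theta)m\quad\text{and}\quad 2g_0-2=(\theta-2)m.
\end{equation}
\end{notation}

\begin{notation}\label{curve}
Let $X$ be a curve over $k$. We denote by $g$ its genus, by $K$ its function field, by $N_i$
the number of its points over $\F_{q^i}$ and by $\Phi\colon X\to X$ its Frobenius morphism
relative to $k$. Thus $\Phi$ is bijective on points, it has degree $q$ and $\Phi^*f=f^q$ for
all $f\in K$. We set $N=N_1$. Let $\pi$ and $\pi'$ be the endomorphisms of the Jacobian of $X$
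induced by $\Phi_*$ and $\Phi^*$, so that $\pi\pi'=\pi'\pi=q$. The {\it Frobenius eigenvalues}
of $X$ are the $2g$ roots, counted with multiplicity, of the characteristic polynomial of $\pi$.
\end{notation}

\begin{proposition}\label{weil}
The following hold for every curve $X$ over $k$:
\begin{enumerate}[\rm(i)]
\item The characteristic polynomial of $\pi$ has integer coefficients and all its roots have
absolute value $\sqrt q$.
\item $N_i=q^i+1-\sum_\alpha\alpha^i$ for all $i\ge1$, where $\alpha$ runs through the
Frobenius eigenvalues.
\item $\pi$ acts semisimply on the rational $\ell$-adic Tate module of the Jacobian for each
prime $\ell\ne3$, and an endomorphism that vanishes on this module is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
These are theorems of Weil; see \cite[\S\S19 and 21]{Mum}, \cite{Serre} and \cite{Tate}.
\end{proof}

\begin{definition}\label{type}
A curve over $k$ is {\it of Ree type} if each of its Frobenius eigenvalues is a root of
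$$(T^2+q)(T^2+\theta T+q).$$
\end{definition}

\begin{definition}\label{ree}
The {\it Ree curve} $\Ree$ is the curve over $k$ with function field $k(x,y_1,y_2)$, where $x$
is transcendental over $k$ and
\begin{equation}\label{reeeq}
y_1^q-y_1=x^{q_0}(x^q-x),\qquad y_2^q-y_2=x^{2q_0}(x^q-x).
\end{equation}
\end{definition}

\begin{proposition}\label{ped}
Let $x$ be transcendental over $k$ and let $y_1,y_2$ be any solutions of {\rm\eqref{reeeq}}.
Then $k(x,y_1,y_2)$ has degree $q^2$ over $k(x)$ and is the function field of a curve over $k$
of genus $g_0$ with $n$ rational points.
\end{proposition}

\begin{proof}
This is due to Pedersen \cite{Ped}. We recall the argument to make it clear that $q=3$ is
not an exception. For $(a,b)\in k^2\backslash\{(0,0)\}$, the element
$z=\sum_{j=0}^{2s}(ay_1+by_2)^{3^j}$ satisfies
$$z^3-z=(ax^{q_0}+bx^{2q_0})(x^q-x).$$
Since $q_0+q=q_0(\theta+1)$ and $2q_0+q=q_0(\theta+2)$, the right hand side is congruent modulo
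$\{h^3-h\mid h\in k[x]\}$ to a polynomial of degree $\theta+2$ if $b\ne0$ and of degree
$\theta+1$ if $b=0$. Both degrees are prime to~$3$. By Artin--Schreier theory, therefore,
$k(x,y_1,y_2)/k(x)$ is an elementary abelian extension of degree $q^2$ which is totally ramified
at the pole of $x$ and unramified elsewhere. The equations \eqref{reeeq} have $q^3$ solutions
over $k$, so there are $n$ rational points. By \cite{GS}, the genus is the sum of the genera of
the intermediate fields of degree~$3$ over $k(x)$. There are $(q^2-q)/2$ such fields of genus
$\theta+1$ and $(q-1)/2$ of genus $\theta$. Hence the genus is $g_0$.
\end{proof}

\section{Main Results}\label{sec3}

The two theorems of this section are proved in \S\ref{sec9}. The notation is that
of \ref{numbers}.

\begin{theorem}\label{main1}
Let $X$ be a curve over $k$ which has genus at most $g_0$ and at least $q^3+1$ rational points.
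Then $X$ is isomorphic to the Ree curve $\Ree$.
\end{theorem}

\begin{theorem}\label{main2}
Let $X$ be a curve over $k$ of Ree type, let $g$ be its genus and let $N$ be the number of its
rational points. Then the following hold:
\begin{enumerate}[\rm(i)]
\item $g\le g_0$ and $N\le q^3+1$.
\item $N=q^3+1$ if and only if $X$ is isomorphic to $\Ree$.
\item If $q\ge27$ and $X$ is not isomorphic to $\Ree$, then
$$N\le\tfrac12(q+1)(q+\theta)(q+\theta+1).$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{isog}
A curve over $k$ whose Jacobian is isogenous to the Jacobian of $\Ree$ is isomorphic to $\Ree$.
\end{corollary}

\begin{proof}
Such a curve has the same Frobenius eigenvalues as $\Ree$. By \ref{weil}(ii) and \ref{ped}, it
has genus $g_0$ and $q^3+1$ rational points. Thus \ref{main1} applies.
\end{proof}

\section{Curves of Ree Type}\label{sec4}

In this section we draw the numerical consequences of the hypotheses of \ref{main1} and
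\ref{main2}.

\begin{proposition}\label{explicit}
Suppose that $g\le g_0$ and $N\ge n$. Then $g=g_0$, $N=n$ and $X$ is of Ree type.
In particular, $\Ree$ is of Ree type.
\end{proposition}

\begin{proof}
Let $p_i=\sum_\alpha\alpha^i$, and for each Frobenius eigenvalue $\alpha$, let
$a_\alpha=\alpha+q/\alpha$. By \ref{weil}(i), $q/\alpha=\bar\alpha$. Hence $a_\alpha$ is real and
$$\sum_\alpha a_\alpha^2=2p_2+4qg,\quad\sum_\alpha a_\alpha^3=2p_3+6qp_1,\quad
\sum_\alpha a_\alpha^4=2p_4+8qp_2+12q^2g.$$
By \eqref{tits}, therefore,
$$0\le\sum_\alpha a_\alpha^2(a_\alpha+\theta)^2
=2p_4+4\theta p_3+14qp_2+12\theta qp_1+24q^2g.$$
Since $N_i\ge N\ge n$, we have $p_i\le q^i-q^3$ for all $i$ by \ref{weil}(ii). The right hand
side is thus at most
$$2(q^4-q^3)+14q(q^2-q^3)+12\theta q(q-q^3)+24q^2g=24q^2(g-g_0).$$
It follows that equality holds throughout. Hence $g=g_0$, $p_1=q-q^3$ and
$a_\alpha\in\{0,-\theta\}$ for all $\alpha$. The last assertion holds by \ref{ped}.
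\end{proof}

\begin{proposition}\label{bounds}
Suppose that $X$ is of Ree type. Then the following hold:
\begin{enumerate}[\rm(i)]
\item $q+1\le N\le n$.
\item $g\le g_0$.
\item $\pi^2+\pi'^2+\theta(\pi+\pi')+2q=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two quadratic factors in \ref{type} have no real roots. Hence the characteristic polynomial
of $\pi$ is $(T^2+q)^a(T^2+\theta T+q)^b$ for some $a,b\ge0$ such that $a+b=g$.
By \ref{weil}(ii) and \eqref{tits}, we have
\begin{alignat*}{2}
N_1&=q+1+\theta b,&\qquad N_2&=q^2+1+q(2a-b),\\
N_3&=q^3+1,&\qquad N_4&=q^4+1-q^2(2a-b).
\end{alignat*}
Since $N_1\le N_3$, assertion (i) holds and $3b\le\theta(q^2-1)$. Since $N_2\le N_4$, we have
$2a-b\le q(q-1)$. Adding these two inequalities, we obtain $2g\le2g_0$. Thus (ii) holds.

By \ref{weil}(iii), $\pi+\pi'$ acts semisimply on the Tate module, and its eigenvalues lie in
$\{0,-\theta\}$. Hence $(\pi+\pi')(\pi+\pi'+\theta)=0$. Since $\pi\pi'=q$, (iii) follows.
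\end{proof}

\section{The Form $\kappa$}\label{sec5}

\begin{hypothesis}\label{hyp1}
From here through \S\ref{sec8}, $X$ is a curve of Ree type and $\infty$ is a rational point
of $X$. Such a point exists by \ref{bounds}(i).
\end{hypothesis}

\begin{notation}\label{graphs}
Let $\Phi_1=\Phi\times{\rm id}$ and $\Phi_2={\rm id}\times\Phi$, regarded as morphisms from
$X\times X$ to itself. Let $\Gamma_0$ be the diagonal and for $i\ge1$, let
$$\Gamma_i=(\Phi_1^i)^*\Gamma_0\quad\text{and}\quad\Gamma_{-i}=(\Phi_2^i)^*\Gamma_0.$$
Thus $\Gamma_i$ is the graph of $\Phi^i$ and $\Gamma_{-i}$ is its transpose. These are pairwise
distinct prime divisors defined over $k$. We set
$$R=2q\,\Gamma_0+\theta(\Gamma_1+\Gamma_{-1})+\Gamma_2+\Gamma_{-2}.$$
For each divisor $D$ on $X$, we set
$$D^\sharp=(D\times X)+(X\times D).$$
\end{notation}

\begin{remark}\label{fiber}
Let $Q$ be a point. The restriction of $R$ to $X\times\{Q\}$ is
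\begin{align*}
R(Q):&=2qQ+\theta(\Phi^*Q+\Phi_*Q)+(\Phi^*)^2Q+(\Phi_*)^2Q\\
&=q^2\cdot\Phi^{-2}Q+\theta q\cdot\Phi^{-1}Q+2q\cdot Q+\theta\cdot\Phi Q+\Phi^2Q.
\end{align*}
It has degree $m$, and $R(\infty)=m\infty$. Since $R$ is symmetric, $R(Q)$ is also its
restriction to $\{Q\}\times X$.
\end{remark}

\begin{proposition}\label{kappa}
There exists a rational function $\kappa$ on $X\times X$ defined over $k$ such that
$$\divi\kappa=R-m\infty^\sharp.$$
\end{proposition}

\begin{proof}
Let $Q$ be a point. By \ref{fiber}, the class of $R(Q)-m\infty$ is the image of the class of
$Q-\infty$ under $2q+\theta(\pi'+\pi)+\pi'^2+\pi^2$. By \ref{bounds}(iii), it is zero. The line
bundle of $R-m\infty^\sharp$ is therefore trivial on $X\times\{Q\}$ and on $\{Q\}\times X$ for
every $Q$. By the seesaw principle \cite[\S5]{Mum}, it is trivial over $\bar k$. A divisor
defined over $k$ which is principal over $\bar k$ is principal over $k$ by Hilbert's Theorem~90.
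\end{proof}

The next result is where the relation $\theta^2=3q$ acquires a geometric meaning.

\begin{proposition}\label{shift}
$\Phi_1^*R+\Phi_2^*R=\theta R+\Gamma_3+\Gamma_{-3}$.
\end{proposition}

\begin{proof}
The composite $\Phi_1\Phi_2$ is the Frobenius morphism of $X\times X$, so it pulls back each
divisor defined over $k$ to $q$ times itself. By \ref{graphs}, therefore,
$$\Phi_2^*\Gamma_i=q\Gamma_{i-1}\text{ if }i\ge1\quad\text{and}\quad
\Phi_2^*\Gamma_i=\Gamma_{i-1}\text{ if }i\le0.$$
Hence
$$\Phi_2^*R=q\Gamma_1+\theta q\Gamma_0+2q\Gamma_{-1}+\theta\Gamma_{-2}+\Gamma_{-3},$$
and $\Phi_1^*R$ is the transpose of this divisor. Their sum is
$$2\theta q\Gamma_0+3q(\Gamma_1+\Gamma_{-1})+\theta(\Gamma_2+\Gamma_{-2})+\Gamma_3+\Gamma_{-3}.$$
The claim now holds by \eqref{tits}.
\end{proof}

\section{The Polarity Identity}\label{sec6}

The purpose of this section is to establish \eqref{intro}.

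\begin{hypothesis}\label{hyp2}
In this section and the next, we assume in addition to \ref{hyp1} that $N=n$. We denote by $D$
the sum of the rational points of $X$. Thus $D$ is a divisor of degree~$n$.
\end{hypothesis}

\begin{notation}\label{expand}
Let $P$ be a rational point and let $\zeta\in K$ be a uniformizer at $P$. We view $\zeta$ as a
function of the second variable on $X\times X$, and we view the elements of $K$ as functions of
the first variable. Completing along $X\times\{P\}$, we obtain an embedding of $k(X\times X)$
into $K((\zeta))$. If $h=\sum_ih_i\zeta^i$ under this embedding, then
\begin{equation}\label{pull}
\Phi_1^*h=\sum_ih_i^q\zeta^i\quad\text{and}\quad\Phi_2^*h=\sum_ih_i\zeta^{qi}.
\end{equation}
\end{notation}

\begin{theorem}\label{polarity}
There exist a function $t\in K$ with divisor $D-n\infty$ and a constant $c\in k^*$ such that
\begin{equation}\label{identity}
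\kappa^{q+1}-\Phi_1^*\kappa\cdot\Phi_2^*\kappa=c\,(t\otimes t)\,\kappa^\theta,
\end{equation}
where $t\otimes t$ denotes the function $(P,Q)\mapsto t(P)t(Q)$.
\end{theorem}

\begin{proof}
Let
$$\rho_1=\kappa^{q+1-\theta},\qquad
\rho_2=\Phi_1^*\kappa\cdot\Phi_2^*\kappa\cdot\kappa^{-\theta},\qquad\rho=\rho_1-\rho_2.$$
We have $\Phi_1^*\infty^\sharp+\Phi_2^*\infty^\sharp=(q+1)\infty^\sharp$. By \eqref{mn},
\ref{kappa} and \ref{shift}, therefore,
$$\divi\rho_1=(q+1-\theta)R-n\infty^\sharp\quad\text{and}\quad
\divi\rho_2=\Gamma_3+\Gamma_{-3}-n\infty^\sharp.$$
Since $q+1-\theta\ge1$, the function $\rho_1$ vanishes along $\Gamma_0$, whereas $\rho_2$ does
not. Hence $\rho\ne0$ and
$$Z:=\divi\rho+n\infty^\sharp$$
is an effective divisor.

Let $P$ be a rational point. We set $e=m$ if $P=\infty$ and $e=0$ otherwise. By \ref{kappa}, the
expansion of $\kappa$ in \ref{expand} begins with $f\zeta^{-e}$ for some $f\in K^*$.
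By \eqref{pull}, the expansions of $\kappa^{q+1}$ and of $\Phi_1^*\kappa\cdot\Phi_2^*\kappa$ both
begin with $f^{q+1}\zeta^{-(q+1)e}$. The order of $\rho$ along $X\times\{P\}$ is thus greater than
$-(q+1-\theta)e$. This number is $-n$ if $P=\infty$ and $0$ otherwise. In both cases,
$X\times\{P\}$ is a component of $Z$. Interchanging the two factors, we see that so is
$\{P\}\times X$.

It follows that $Z-D^\sharp$ is effective. It is linearly equivalent to $(n\infty-D)^\sharp$, which
is numerically trivial since $D$ has degree $n$. A numerically trivial effective divisor on a
projective surface is zero. We conclude that
$$\divi\rho=(D-n\infty)^\sharp.$$
Restricting $\rho$ to $X\times\{Q\}$ for a point $Q$ which is not rational, we see that
$D-n\infty$ is principal over $\bar k$ and hence over $k$. Let $t\in K$ be a function with this
divisor. Then $\rho$ and $t\otimes t$ have the same divisor, so they differ by a factor in $k^*$.
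\end{proof}

\begin{remark}\label{gram}
Since $(\Phi_1\Phi_2)^*\kappa=\kappa^q$, the identities \eqref{identity} and \eqref{intro} are
the same. Suppose that we write $\kappa(P,Q)=B(v(P),v(Q))$, where $v$ is a map to a vector space
and $B$ is a bilinear form on this space, both defined over $k$. The left hand side of
\eqref{intro} is then the value of the form $\Lambda^2B$ on $\varphi(P)$ and $\varphi(Q)$, where
$\varphi(P)=v(P)\wedge v(\Phi P)$. Thus $\varphi$ assigns a line to each point and, after
division by $t$, it carries the $\theta$-th power of the form on points to a constant multiple of
the form on lines. This is the pattern of \eqref{dsw}.
\end{remark}

\section{Coordinates}\label{sec7}

We keep the assumptions \ref{hyp1} and \ref{hyp2}. The main result of this section
is \ref{recog}.

\begin{notation}\label{coeff}
We apply \ref{expand} with $P=\infty$ and write
$$\kappa=\zeta^{-m}\sum_{i\ge0}c_i\zeta^i$$
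with $c_i\in K$. The function $c_0$ is the restriction of $\zeta^m\kappa$ to $X\times\{\infty\}$.
Its divisor is $R(\infty)-m\infty=0$ by \ref{fiber}, so $c_0\in k^*$. We rescale $\kappa$ so that
$c_0=1$, and we choose $t$ and $c$ as in \ref{polarity} for this $\kappa$. We set
$$x=c_1\quad\text{and}\quad U=k+kx.$$
For all $f,h\in K$, we set
$$[f,h]=f^qh-fh^q.$$
This bracket is $k$-bilinear and alternating, $[f,1]=f^q-f$, and $[f,1]=0$ only if $f\in k$.
\end{notation}

\begin{lemma}\label{recursion}
After multiplying $t$ by an element of $k^*$, we can find $b_1,b_2,\ldots\in k$ such that $b_1=1$
and
\begin{equation}\label{rec}
\sum_{i+qj=r}[c_i,c_j]=t\sum_{0\le\theta i<r}b_{r-\theta i}\,c_i^\theta
\end{equation}
for all $r\ge1$.
\end{lemma}

\begin{proof}
The only pole of $t$ is $\infty$, and its order is $n-1=q^3$. Let $t(\zeta)\in k((\zeta))$ be the
expansion of $t$ at $\infty$. Then
$$-c\,\zeta^n\,t(\zeta)=\sum_{l\ge1}b_l\zeta^l$$
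for some $b_l\in k$ with $b_1\ne0$. We multiply \eqref{identity} by $-\zeta^{(q+1)m}$.
By \eqref{mn} and \eqref{pull}, we obtain
$$\sum_{i,j\ge0}[c_i,c_j]\zeta^{i+qj}
=t\cdot\sum_{l\ge1}b_l\zeta^l\cdot\sum_{i\ge0}c_i^\theta\zeta^{\theta i}.$$
It remains only to replace $t$ by $b_1t$ and each $b_l$ by $b_l/b_1$, and to compare the
coefficients of $\zeta^r$.
\end{proof}

\begin{proposition}\label{steps}
Let $t$ be as in {\rm\ref{recursion}}. Then the following hold:
\begin{enumerate}[\rm(i)]
\item $x^q-x=t$ and $[K:k(x)]=q^2$.
\item $c_i\in U$ for all $i\le q_0+1$.
\item There exists $w_1\in c_{\theta+1}+kx$ such that $w_1^q-w_1=x^\theta t$.
\item There exists $w_2\in K$ such that $w_2^q-w_2=(w_1-x^{\theta+1})t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Setting $r=1$ in \eqref{rec}, we obtain $[x,1]=t$. Since the polar divisor of $t$ is $q^3\infty$,
the polar divisor of $x$ is $q^2\infty$. Thus (i) holds. Note that the bracket of any two elements
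of $U$ lies in $kt$.

Suppose that $2\le r\le q_0+1$. Then $r<q$ and $r\le\theta$, so \eqref{rec} says that
$[c_r,1]=b_rt$. Hence $[c_r-b_rx,1]=0$ and therefore $c_r\in U$. Thus (ii) holds.

Next let $r=\theta+1$. If $q>3$, then $r<q$, and the left hand side of \eqref{rec} is $[c_r,1]$.
If $q=3$, there is one more term, namely $[c_1,c_1]$, and it is zero. Hence
$$[c_{\theta+1},1]=(b_{\theta+1}+x^\theta)t$$
in both cases. Thus (iii) holds with $w_1=c_{\theta+1}-b_{\theta+1}x$.

Finally, let $r=q+\theta+1$. If $q>3$, then $r<2q$, and the left hand side of \eqref{rec} is
$[c_r,1]+[c_{\theta+1},x]$. If $q=3$, there is one more term, namely $[c_1,c_2]$, and it lies in
$kt$ by (ii). The indices $i$ on the right hand side satisfy $\theta i\le q+\theta$, so
$i\le q_0+1$ by \eqref{tits}. By (ii), therefore, $c_i^\theta\in k+kx^\theta$ for all these $i$.
Since $[c_{\theta+1},x]=[w_1,x]$, we conclude that
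$$[c_r,1]+[w_1,x]=\lambda t+\mu x^\theta t$$
for some $\lambda,\mu\in k$. Let $w_2=c_r-\lambda x-\mu w_1$. Then
\begin{alignat*}{2}
w_2^q-w_2&=-[w_1,x]&&\qquad\text{by (i) and (iii)}\\
&=w_1x^q-(w_1+x^\theta t)x&&\qquad\text{by (iii)}\\
&=(w_1-x^{\theta+1})t&&\qquad\text{by (i).}
\end{alignat*}
Thus (iv) holds.
\end{proof}

\begin{theorem}\label{recog}
A curve of Ree type with $n$ rational points is isomorphic to $\Ree$.
\end{theorem}

\begin{proof}
Let $x$, $t$, $w_1$ and $w_2$ be as in \ref{steps} and let
$$z_1=x^{\theta+1}-w_1\quad\text{and}\quad z_2=xz_1+w_2.$$
By \ref{steps}(i) and (iii), we have
$$z_1^q-z_1=x^{\theta q+q}-x^{\theta+1}-x^\theta(x^q-x)=x^q(x^{\theta q}-x^\theta)=x^qt^\theta.$$
By \ref{steps}(iv), $w_2^q-w_2=-z_1t$. Hence
$$z_2^q-z_2=x^qz_1^q-xz_1-z_1(x^q-x)=x^q(z_1^q-z_1)=x^{2q}t^\theta.$$
For $i=1$ and $2$, let $y_i$ be the unique element of an algebraic closure of $K$ such that
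$y_i^\theta=z_i$. Since $\theta q_0=q$, we have
$$(y_i^q-y_i)^\theta=x^{iq}t^\theta=(x^{iq_0}t)^\theta.$$
Thus $x$, $y_1$ and $y_2$ satisfy \eqref{reeeq}. In particular, $y_i$ is separable over $K$. It is
also purely inseparable over $K$, so $y_i\in K$. By \ref{ped} and \ref{steps}(i), the fields
$k(x,y_1,y_2)$ and $K$ both have degree $q^2$ over $k(x)$. They are therefore equal.
\end{proof}

\section{Tangent Lines}\label{sec8}

We now drop \ref{hyp2}. We keep \ref{hyp1} and assume throughout this section that $q\ge27$.
Our aim is \ref{gap}.

\begin{notation}\label{vee}
Let $L={\mathcal O}(m\infty)$ and let $\Omega$ be the canonical bundle of $X$. By \ref{kappa} and
the K\"unneth formula, we can write
$$\kappa=\sum_{i=1}^lf_i\otimes h_i,$$
where $f_1,\ldots,f_l$ and $h_1,\ldots,h_l$ are two linearly independent families in $H^0(X,L)$.
In a local trivialization of $L$ defined over $k$, we regard $v=(f_1,\ldots,f_l)$ as a vector of
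functions, and we form $v^q$ and $dv$ coordinatewise. The coordinates of
$$v\wedge v^q,\qquad v\wedge dv\qquad\text{and}\qquad v\wedge v^q\wedge dv$$
are global sections of $L^{q+1}$, $L^2\otimes\Omega$ and $L^{q+2}\otimes\Omega$, respectively.
For each point $P$, the section $\sum_if_i(P)h_i$ has zero divisor $R(P)$. In particular,
$v(P)\ne0$, and the line spanned by $v(P)$ determines $R(P)$.
\end{notation}

\begin{lemma}\label{wedges}
The following hold:
\begin{enumerate}[\rm(i)]
\item $v\wedge v^q$ does not vanish at any point which is not rational.
\item $v\wedge dv$ is not identically zero.
\item At a rational point, $v\wedge v^q\wedge dv$ vanishes to order at least~$2$.
\item At a rational point, the order of $v\wedge v^q$ exceeds the order of $v\wedge dv$ by at
most~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q\ge27$, we have $m<2q^2$. By \ref{fiber}, therefore, $\Phi^{-2}P$ is the only point whose
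multiplicity in $R(P)$ is at least $q^2$. Hence $R(P)$ determines $P$. If $v\wedge v^q$ vanishes at
$P$, then $v(P)$ and $v(\Phi P)$ are proportional, so $R(P)=R(\Phi P)$ and hence $P=\Phi P$.
Thus (i) holds.

Let $Q$ be a point of degree at least~$5$ over $k$. Then $R(Q)$ has multiplicity~$1$ at $\Phi^2Q$,
and it is the zero divisor of a linear combination of the $f_i$. This linear combination vanishes
at $\Phi^2Q$ but its differential does not. Hence $v$ and $dv$ are independent at $\Phi^2Q$.
Thus (ii) holds.

Let $P$ be a rational point and let $\eta\in K$ be a uniformizer at $P$. We choose the
trivialization so that one coordinate of $v$ equals~$1$. By (ii), we can write
$$v=u+\eta^ju'+O(\eta^{j+1})$$
for some $j\ge1$ and some linearly independent $u,u'\in k^l$. Then
$$v^q-v=-\eta^ju'+O(\eta^{j+1})\quad\text{and}\quad
dv=\big(j\eta^{j-1}u'+O(\eta^j)\big)d\eta.$$
It follows that $(v^q-v)\wedge dv$ has order at least $2j$, that $v\wedge v^q$ has order exactly
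$j$ and that $v\wedge dv$ has order at least $j-1$. Thus (iii) and (iv) hold.
\end{proof}

\begin{proposition}\label{gap}
If $2N>(q+\theta)m$, then $N=n$.
\end{proposition}

\begin{proof}
By \eqref{mn} and \ref{bounds}(ii), we have $2g-2\le(\theta-2)m$. The degree of
$L^{q+2}\otimes\Omega$ is therefore at most $(q+\theta)m$, which is less than $2N$.
By \ref{wedges}(iii), it follows that $v\wedge v^q\wedge dv=0$. By \ref{wedges}(i) and (ii),
therefore,
$$v\wedge dv=\omega\cdot(v\wedge v^q)$$
for some non-zero rational section $\omega$ of $\Omega\otimes L^{1-q}$. By \ref{wedges}(i) and (iv),
the poles of $\omega$ are simple and lie at rational points. Hence
$$-N\le\deg(\Omega\otimes L^{1-q})=2g-2-(q-1)m\le-(q+1-\theta)m=-n.$$
By \ref{bounds}(i), we conclude that $N=n$.
\end{proof}

\section{Proofs of \ref{main1} and \ref{main2}}\label{sec9}

Suppose that $X$ is as in \ref{main1}. By \ref{explicit}, $X$ is of Ree type and has exactly $n$
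rational points. By \ref{recog}, therefore, $X$ is isomorphic to $\Ree$. This proves \ref{main1}.

Suppose next that $X$ is as in \ref{main2}. Assertion~(i) holds by \ref{bounds}(i) and (ii), and
assertion~(ii) holds by \ref{ped} and \ref{recog}. If $q\ge27$ and $X$ is not isomorphic to $\Ree$,
then $N\ne n$ by (ii). By \ref{gap}, it follows that
$$2N\le(q+\theta)m=(q+1)(q+\theta)(q+\theta+1).$$
Thus (iii) holds, and the proof of \ref{main2} is complete.

\section{An Example}\label{sec10}

We close by showing that the bound in \ref{main2}(iii) is asymptotically sharp.

\begin{example}\label{half}
Since $q_0$ is odd, the map
$$(x,y_1,y_2)\mapsto(-x,y_1,-y_2)$$
preserves the equations \eqref{reeeq}. It thus defines an involution of $\Ree$. Let $Y$ be the
quotient of $\Ree$ by this involution. The Jacobian of $Y$ is isogenous to an abelian subvariety of
the Jacobian of $\Ree$. By \ref{explicit}, therefore, $Y$ is of Ree type. Since $g_0\ge2$, the genus
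of $Y$ is less than $g_0$, so $Y$ is not isomorphic to $\Ree$. The rational points of $\Ree$ map to
at least $n/2$ rational points of $Y$. By \eqref{mn}, the ratio of the bound in \ref{main2}(iii) to
$n/2$ is
$$\frac{q+\theta}{q+1-\theta},$$
and this tends to $1$ as $q$ tends to infinity.
\end{example}

\end{document}
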